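# Newton polytopes of Schubert polynomials for the classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which monomials occur in the ordinary and double Schubert polynomials of types $B$, $C$ and $D$. Their exponents are the lattice points of a generalized permutahedron. Each inequality of this polytope is obtained by applying an explicit sequence of sorting operators to the signed permutation. We also give a deterministic polynomial-time algorithm that constructs a signed pipe dream of prescribed shape and weight, or reports that none exists.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Pipe dreams and Schubert cells. 4. The Newton polytope. 5. Pipe dreams of prescribed weight. 6. Stanley functions and structure constants. Appendix A. More examples.

## 1. Introduction

### 1.1. Schubert polynomials and their monomials

Schubert polynomials represent the Schubert classes of the flag variety of $\mathrm{GL}_n$. Their coefficients count pipe dreams. This shows that the coefficients are nonnegative, but it does not say which of them are positive: the number of pipe dreams to be inspected can be exponential.

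In type $A$ this question has a complete answer. Monical, Tokcan and Yong [MTY] conjectured, and Fink, Mészáros and St. Dizier [FMS] proved, that the exponents of a Schubert polynomial are the lattice points of an explicit polytope, the Schubitope. Adve, Robichaux and Yong [ARY] deduced a polynomial-time test for the vanishing of a coefficient. St. Dizier and Yong [SY] used it to obtain vanishing criteria for structure constants. Castillo, Cid-Ruiz, Mohammadi and Montaño [CCMM] proved that double Schubert polynomials also have saturated Newton polytopes.

### 1.2. The case of symplectic and orthogonal groups

Schubert polynomials of types $B$, $C$ and $D$ are due to Billey and Haiman [BH], and their double versions to Ikeda, Mihalcea and Naruse [IMN]. Pipe dream formulas for them were found by Kirillov and Naruse [KN] and by Smirnov and Tutubalina [ST]. The latter paper also identifies one extreme monomial, the weight of the bottom pipe dream.

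The argument of [FMS] rests on the fact that a type $A$ Schubert polynomial is the dual character of a flagged Weyl module. We use no such module. Instead, we extend the word underlying the pipe dreams of [ST] to a reduced word in a larger Weyl group and study the corresponding Schubert cell.

### 1.3. Our results

Fix $n\ge2$ and $k\ge0$. Let $W_n$ be the Weyl group of type $B_n$, $C_n$ or $D_n$, and let $\mathfrak F_w(\mathbf z,\mathbf x,\mathbf t)$ be the double Schubert polynomial of $w\in W_n$. Put $t_j=-y_j$ and $x_j=0$ for $j>k$. The result is a polynomial $P_w$ with nonnegative coefficients in the variables
$$V=\{z_1,\dots,z_{n-1},\ x_1,\dots,x_k,\ y_1,\dots,y_{n-1}\}.$$
For $\alpha\in\mathbb Z^V$ and $S\subseteq V$ we write $\alpha(S)=\sum_{a\in S}\alpha_a$.

The *sorting operators* act on both sides of a Weyl group element: $w\pi_i$ is the shorter of $w$ and $ws_i$, and $\pi_iw$ is the shorter of $w$ and $s_iw$. Set
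$$Z_i=\pi_i\pi_{i+1}\cdots\pi_{n-1},\qquad Y_j=\pi_{n-1}\cdots\pi_{j+1}\pi_j,$$
$$\Gamma=\begin{cases}\pi_{n-1}\cdots\pi_1\,\pi_0\,\pi_1\cdots\pi_{n-1}&\text{in types $B$ and $C$},\\ \pi_{n-1}\cdots\pi_2\,\pi_1\pi_{\hat1}\,\pi_2\cdots\pi_{n-1}&\text{in type $D$}.\end{cases}$$
Suppose that $S\subseteq V$ consists of $z_{i_1},\dots,z_{i_p}$ with $i_1<\dots<i_p$, of $y_{j_1},\dots,y_{j_q}$ with $j_1<\dots<j_q$, and of $d$ of the variables $x_j$. Define
$$w_S=(Y_{j_1}\cdots Y_{j_q}\,w)\,Z_{i_p}\cdots Z_{i_1}\,\Gamma^d,\qquad r_w(S)=\ell(w)-\ell(w_S).$$
On each side, the operator nearest to $w$ acts first.

**Theorem 1.1.** *A vector $\alpha\in\mathbb Z_{\ge0}^V$ is an exponent of $P_w$ if and only if*
$$\alpha(V)=\ell(w)\qquad\text{and}\qquad \alpha(S)\le r_w(S)\quad\text{for all }S\subseteq V.$$
*If $P_w\neq0$, then $r_w$ is submodular, and each of these inequalities is attained by some exponent.*

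The case of the Billey–Haiman polynomials is obtained by setting the exponents of all $y_j$ equal to zero.

**Theorem 1.2.** *There is a deterministic algorithm that, given $w\in W_n$ and $\alpha\in\mathbb Z_{\ge0}^V$ with $\alpha(V)=\ell(w)$, constructs a reduced double signed pipe dream of shape $w$ and weight $\alpha$, or reports that none exists. Its running time is polynomial in $n$ and $k$.*

We deduce a formula for all vertices of the Newton polytope (Corollary 4.2). We also describe the supports of the Stanley functions (Corollary 6.1) and obtain vanishing criteria for structure constants (Corollary 6.2).

Several ingredients come from earlier work. The polymatroid property of multidegrees is taken from [CCC], and its use for Schubert polynomials follows [CCMM]. The idea of reading a pipe dream formula as a localization of a Schubert class appears in [BR] and, for the classical groups, in [KN]. The passage to a smaller flag variety in Section 3.2 is the pattern map of Billey and Braden [BB].

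### 1.4. Related questions: structure constants

The central problem of the subject is to find a positive rule for the Schubert structure constants. In type $A$, positive formulas were recently given by Spink and Tewari [SpT] and by Lam [L], and Hodges and Yin [HY] proved that these constants belong to $\#\mathsf P$. Pak and Robichaux [PR] decide their vanishing in randomized polynomial time in all classical types.

This paper does not obtain a positive rule in types $B$, $C$, $D$, nor a complete deterministic vanishing test for structure constants. It settles the vanishing problem for monomial coefficients. For structure constants it gives only sufficient conditions for vanishing.

### 1.5. Structure of the paper

Section 2 collects the facts we use. In Section 3 we identify generating functions of pipe dreams with multidegrees and compute their degrees in any subset of the variables. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Section 6 contains the applications. The appendix treats the group of type $B_2$.

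## 2. Preliminaries

### 2.1. Weyl groups of the classical types

We write signed permutations in one-line notation. Right multiplication by $s_i$, $i\ge1$, exchanges the entries in positions $i$ and $i+1$. Right multiplication by $s_0$ negates the first entry, and right multiplication by $s_{\hat1}$ replaces the first two entries $(a,b)$ by $(-b,-a)$.

The simple roots are $e_{i+1}-e_i$ for $i\geq 1$, together with $e_1$ in type $B$ or $e_1+e_2$ in type $D$. The positive roots are $e_b\pm e_a$ for $b>a$, and also $e_b$ in type $B$. We put $e_{-a}=-e_a$, and $\le$ denotes the Bruhat order.

**Lemma 2.1.** *Let $N\ge n$ and $u,w\in W_N$.*

(a) *If $us_i>u$, then $w\le us_i$ if and only if $w\pi_i\le u$. The same holds on the left.*

(b) *Let $H\subset W_N$ be generated by the $s_i$ with $i\ge n$. If $w\in W_n$, then the condition $w\le u$ depends only on the double coset $HuH$.*

*Proof.* Part (a) is the lifting property of the Bruhat order [BjB, Section 2.2]. Part (b) follows from it, since $w\pi_i=\pi_iw=w$ for $w\in W_n$ and $i\ge n$. $\square$

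Applying (a) along a reduced word for $u$ decides whether $w\le u$ in polynomial time.

### 2.2. Pipe dreams

We use the pipe dreams of [ST] in the form of subwords. In types $B$ and $D$, let $\mathbf b$ be the concatenation of the following blocks. Each block is *colored* by a variable.

1. For $j=n-1,\dots,1$, the block $(s_j,s_{j+1},\dots,s_{n-1})$, of color $y_j$.
2. For $j=k,\dots,1$, a block of color $x_j$. It is $(s_{n-1},\dots,s_1,s_0,s_1,\dots,s_{n-1})$ in type $B$ and $(s_{n-1},\dots,s_2,s_1,s_{\hat1},s_2,\dots,s_{n-1})$ in type $D$.
3. For $i=1,\dots,n-1$, the block $(s_{n-1},\dots,s_i)$, of color $z_i$.

These blocks are the columns of the upper staircase, the $\Gamma$-blocks, and the rows of the lower staircase of [ST]. Reading the upper staircase by columns instead of rows only exchanges commuting letters. In type $D$, the four subwords of $(s_1,s_{\hat1})$ are the four fillings of a corner box.

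A *reduced double signed pipe dream of shape $w$* is a subword of $\mathbf b$ that is a reduced word for $w$. Its *weight* is the vector counting its letters of each color.

**Theorem 2.2** ([ST, Section 3.6]). *The coefficient of $P_w$ at the exponent $\alpha$ is the number of reduced double signed pipe dreams of shape $w$ and weight $\alpha$.*

In type $C$ the same statement holds after each letter $s_0$ of $\mathbf b$ is doubled. A reduced subword uses at most one of the two adjacent copies. Hence types $B$ and $C$ have the same weights, and a pipe dream of type $B$ yields one of type $C$. **From now on we work in types $B$ and $D$.**

### 2.3. Multidegrees

Let $A$ be a complex affine space with coordinates $\xi_1,\dots,\xi_m$. Give each $\xi_j$ a degree $\delta_j$, which is a nonzero linear form in the variables $V$ with nonnegative integer coefficients. Let $X\subseteq A$ be an irreducible subvariety with homogeneous ideal. For any term order, its multidegree is
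$$\mathcal C(X)=\sum_J m_J\prod_{j\in J}\delta_j. \tag{1}$$
The sum runs over the top-dimensional components $\{\xi_j=0,\ j\in J\}$ of the initial scheme, and $m_J>0$ is the multiplicity of the component [MS, Chapter 8].

**Theorem 2.3** (Caminata, Cid-Ruiz and Conca [CCC]). *The exponents of $\mathcal C(X)$ are the bases of a discrete polymatroid. That is, if $r(S)$ denotes the maximum of $\alpha(S)$ over these exponents, then $r$ is submodular, and the exponents are exactly the $\alpha\in\mathbb Z_{\ge0}^V$ with $\alpha(V)=\operatorname{codim}X$ and $\alpha(S)\le r(S)$ for all $S$.*

Call a coordinate *$S$-free* if its degree involves no variable of $S$. Let $A_S\subseteq A$ be the subspace on which all the other coordinates vanish.

**Lemma 2.4.** *The set $X\cap A_S$ is irreducible. Its codimension in $A_S$ is the minimum of $\alpha(V\setminus S)$ over the exponents $\alpha$ of $\mathcal C(X)$.*

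*Proof.* Scale each coordinate by a parameter raised to its total degree in $S$. This preserves $X$. As the parameter tends to zero, every point tends to its projection to $A_S$. Hence $X\cap A_S$ is the projection of $X$. It is therefore irreducible, and its dimension $h$ is the transcendence degree of the $S$-free coordinates on $X$.

The least degree in $V\setminus S$ of a monomial of $\prod_{j\in J}\delta_j$ is the number of $S$-free coordinates indexed by $J$. For each $J$ in (1), the coordinates outside $J$ are algebraically independent on $X$: the initial monomial of a relation among them would not vanish on the corresponding component. So at most $h$ of them are $S$-free, and $J$ indexes at least $\dim A_S-h$ coordinates that are $S$-free.

Conversely, choose among the coordinates a transcendence basis $E$ for $X$ with exactly $h$ members that are $S$-free. Take a lexicographic order in which the coordinates of $E$ are the smallest. The initial ideal then contains no monomial in $E$ alone. The coordinate subspace with coordinates $E$ is thus a top-dimensional component of the initial scheme. Its term in (1) attains the bound, and there is no cancellation in (1). $\square$

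### 2.4. Schubert cells

Let $G$ be the complex special orthogonal group with Weyl group $W_N$, and let $B$, $B^-$ be opposite Borel subgroups. Put $X^w=\overline{B^-wB/B}$. The intersection $B^-uB/B\cap BvB/B$ is nonempty exactly when $u\le v$, and it then has codimension $\ell(u)$ in $BvB/B$. For $w\le v$, the variety $X^w\cap BvB/B$ is irreducible [R].

Let $s_{a_1}\cdots s_{a_m}$ be a word with product $v$. Let $\beta_j$ be the image of the simple root of $s_{a_j}$ under $s_{a_1}\cdots s_{a_{j-1}}$. The word is reduced if and only if all $\beta_j$ are positive. In that case the root subgroups of the $\beta_j$ give coordinates of degrees $\beta_1,\dots,\beta_m$ on the cell $BvB/B$.

**Theorem 2.5** ([AJS], [Bi]; see [K] for this formulation). *For $w\le v$, the multidegree of $X^w\cap BvB/B$ in the cell $BvB/B$ is*
$$\sum_J\prod_{j\in J}\beta_j,$$
*where $J$ runs over the subwords of the chosen reduced word for $v$ that are reduced words for $w$.*

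## 3. Pipe dreams and Schubert cells

### 3.1. A reduced word containing the base

The word $\mathbf b$ is in general not reduced. We make it reduced by inserting letters $s_i$ with $i\ge n$.

Put $N=3n-2+k$. Give the integers $1,\dots,N$, in increasing order, the names
$$y_1,\dots,y_{n-1},\quad \nu_1,\dots,\nu_n,\quad x_k,\dots,x_1,\quad z_1,\dots,z_{n-1}.$$
We call $\nu_1,\dots,\nu_n$ *neutral*. Define a linear map $\varphi$ by
$$\varphi(e_{y_j})=-y_j,\qquad \varphi(e_{\nu_j})=0,\qquad \varphi(e_{x_j})=x_j,\qquad \varphi(e_{z_j})=z_j.$$

Start with the identity of $W_N$ and perform the following moves, multiplying by one simple reflection on the right at a time.

1. For $j=n-1,\dots,1$, move the entry $y_j$ to the right past all the neutral entries. After this stage the neutral entries occupy positions $1,\dots,n$.
2. For $j=k,\dots,1$, treat the entry $x_j$ as follows. In type $B$, move it left to position $1$ and apply $s_0$. In type $D$, move it left to position $2$ and apply $s_1s_{\hat1}$, which negates the first two entries. Then move the entry $-x_j$ right to position $n+1$.
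3. For $i=1,\dots,n-1$, move the entry $z_i$ left to position $i$.

Let $\mathbf q$ be the word recording these moves. Its length is $O(N^2)$.

**Proposition 3.1.** *The word $\mathbf q$ is reduced, and its roots $\beta$ have the following properties.*

(a) *The form $\varphi(\beta)$ is nonzero. It is the sum of those variables $a\in V$ for which $e_a$ occurs in $\beta$.*

(b) *Deleting from $\mathbf q$ the letters $s_i$ with $i\ge n$ leaves $\mathbf b$. For a remaining letter, $\varphi(\beta)$ is its color.*

*Proof.* Exchanging adjacent entries $(a,b)$ has the root $e_b-e_a$.

At the first stage the roots are $e_{\nu_l}-e_{y_j}$. They are positive and have image $y_j$.

At the other two stages let $a$ be the moving entry $x_j$ or $z_i$. It exceeds in absolute value every entry that it passes. Such an entry is $\pm\nu_l$, or $y_l$, or an already negated $-x_l$. The corresponding roots are of the form $e_a\pm e_{\nu_l}$, $e_a-e_{y_l}$ and $e_a+e_{x_l}$, with images $a$, $a+y_l$ and $a+x_l$.

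The sign change has the root $e_a$ in type $B$, and two roots $e_a\pm e_{\nu_1}$ in type $D$. On its way back, $-x_j$ passes only neutral entries, with roots $e_{x_j}\pm e_{\nu_l}$. All these roots are positive, so $\mathbf q$ is reduced and (a) holds.

The moves of $y_j$ give the letters $s_j,\dots,s_{j+n-1}$. The moves of $x_j$ give a decreasing run of letters of index at least $n$, then the block of $\mathbf b$ of color $x_j$, and then $s_n$. The moves of $z_i$ give a decreasing run of consecutive letters that starts at an index at least $n$ and ends in $s_i$. In every case, each letter of index less than $n$ involves only the moving entry and possibly a neutral entry. This proves (b). $\square$

For the algorithm we need all prefixes of $\mathbf q$. Let $v$ be the product of a prefix. For $w\in W_n$, let $P_{w,v}$ be the generating polynomial of the pipe dreams of shape $w$ contained in this prefix. For the whole word it equals $P_w$.

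**Proposition 3.2.** *If $w\not\le v$, then $P_{w,v}=0$. If $w\le v$, then $P_{w,v}$ is the multidegree of $X^w\cap BvB/B$ for the grading by the forms $\varphi(\beta)$. In particular, Theorem 2.3 applies to it.*

*Proof.* A reduced word for $w\in W_n$ contains no $s_i$ with $i\ge n$. So the subwords in Theorem 2.5 are exactly the pipe dreams counted by $P_{w,v}$, and they exist if and only if $w\le v$. Apply $\varphi$ to that theorem and use Proposition 3.1. $\square$

### 3.2. Deleting a set of variables

Keep $v$ as above and fix $S\subseteq V$. Put $M=N-|S|$, so that $M\ge n\ge2$. Let $G_S\subseteq G$ be generated by the root subgroups whose roots involve no $e_a$ with $a\in S$. It has type $B_M$ or $D_M$. We identify its Weyl group with $W_M$ by numbering the integers not named in $S$ in increasing order. Below, lengths of elements of this group and comparisons between them are taken in $W_M$.

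The *pattern* of an element of the coset $W_Mv$ is obtained by deleting the entries named in $S$ and renumbering the rest, keeping their signs. Let $v_0$ be the element of the coset with the following pattern:

- $s_0=\bar1\,2\cdots M$, if the type is $D$ and an odd number of the deleted entries are negative;
- the identity, in all other cases.

The pattern of $uv_0$ is then $us_0$ or $u$, respectively. Write $v=v'v_0$ with $v'\in W_M$.

**Proposition 3.3.** *Suppose that $w\in W_n$ and $w\le v$. The set*
$$\{u\in W_M:\ u\le v',\ w\le uv_0\}$$
*is a Bruhat interval $[u_0,v']$. The maximum of $\alpha(S)$ over the exponents of $P_{w,v}$ is $\ell(w)-\ell(u_0)$.*

*Proof.* Put $B_S=B\cap G_S$. The element $v_0^{-1}$ sends the positive roots of $G_S$ to positive roots. Hence $gB_S\mapsto gv_0B$ identifies $G_S/B_S$ with the orbit $G_SvB/B$.

Let $A=BvB/B$. By Proposition 3.1(a), its $S$-free coordinates are those whose roots belong to $G_S$. Therefore $A_S=B_SvB/B$, which is the Schubert cell of $v'$ in $G_S/B_S$.

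The intersection of $X^w$ with $G_S/B_S$ is closed and stable under $B^-\cap G_S$. So it is the union of the opposite Schubert cells of those $u$ with $w\le uv_0$, and these $u$ form an upper set of $W_M$.

Such a cell meets $A_S$ exactly when $u\le v'$, and it then does so in codimension $\ell(u)$. By Lemma 2.4, the union of these intersections is irreducible. Thus one of them, indexed by some $u_0$, is dense in the union. All the others lie in the closure of the opposite cell of $u_0$, so their indices satisfy $u\ge u_0$. This proves the first claim.

The set $X^w\cap A_S$ has codimension $\ell(u_0)$ in $A_S$. Since $P_{w,v}$ is homogeneous of degree $\ell(w)$, Lemma 2.4 gives the second claim. $\square$

## 4. The Newton polytope

### 4.1. The sorting formula

In this section $v$ is the product of the whole word $\mathbf q$. In $v$, the entry $z_i$ stands in position $i$. The entries $-x_j$ and $y_j=j$ stand in positions at least $n$. Let $S$ be described by $i_1,\dots,i_p$, $j_1,\dots,j_q$ and $d$, as in Section 1.3.

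**Proposition 4.1.** *For $w\in W_n$ and $u\in W_M$, we have $w\le uv_0$ if and only if $w_S\le u$.*

*Proof.* We replace $uv_0$ by another element $\widetilde u$ of its double coset for the group $H$ of Lemma 2.1(b). Regard $u$ as a signed permutation of $1,\dots,M$, and enlarge it by one entry at a time. In each of the following steps, $m$ denotes the new rank.

1. Multiply $d$ times on the right by
$$s_{m-1}\cdots s_1s_0s_1\cdots s_{m-1}\quad\text{or}\quad s_{m-1}\cdots s_2s_1s_{\hat1}s_2\cdots s_{m-1},$$
according to the type. Each multiplication appends the entry $-m$. In type $D$ it also negates the first entry.
2. For $i=i_1,\dots,i_p$, in this order, multiply on the right by $s_{m-1}\cdots s_i$. This inserts the entry $m$ in position $i$.
3. For $j=j_1,\dots,j_q$, in this order, multiply on the left by $s_j\cdots s_{m-1}$. This raises by one all absolute values that are at least $j$, and appends the entry $j$.

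Call the result $\widetilde u\in W_N$. Every factor is given by a reduced word. It is the shortest element of its coset modulo $W_{m-1}$, taken on the side of the element being multiplied. Hence lengths add at every step.

We now compare $\widetilde u$ with $uv_0$. Each of the two has the following $|S|$ distinguished entries:

- positive entries of value at least $n$ in positions $i_1,\dots,i_p$;
- the entries $j_1,\dots,j_q$ in positions at least $n$;
- $d$ negative entries of absolute value at least $n$, in positions at least $n$.

In both, the remaining entries have pattern $u$ in type $B$ and $us_0^d$ in type $D$. So the two elements differ only by a permutation of the positions $n,\dots,N$ and a permutation of the absolute values $n,\dots,N$. Thus $\widetilde u\in Huv_0H$. By Lemma 2.1(b), $w\le uv_0$ if and only if $w\le\widetilde u$.

Remove the added letters from $\widetilde u$ one by one, first on the left and then on the right, using Lemma 2.1(a). Each removal applies the corresponding sorting operator to $w$. Sorting preserves $W_n$, and the operators $\pi_i$ with $i\ge n$ act trivially on it.

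Consequently, undoing step 3 applies $Y_{j_q},\dots,Y_{j_1}$ in turn. Undoing step 2 applies $Z_{i_p},\dots,Z_{i_1}$, and undoing step 1 applies $\Gamma^d$. The inequality $w\le\widetilde u$ becomes $w_S\le u$. $\square$

*Proof of Theorem 1.1.* Suppose first that $w\le v$, so that $P_w\ne0$. By Proposition 4.1, the element $u_0$ of Proposition 3.3 is $w_S$. Thus $r_w(S)$ is the maximum of $\alpha(S)$ over the exponents of $P_w$. All the assertions now follow from Proposition 3.2 and Theorem 2.3.

Suppose next that $w\not\le v$, so that $P_w=0$. Take $S=V$. The neutral entries of $v$ are in their original order. Only the first of them can have changed sign, and this happened $k$ times in type $D$ and never in type $B$. Hence $v_0=v$. Proposition 4.1 with $u=\mathrm{id}$ gives $w_V\neq\mathrm{id}$. Then $r_w(V)<\ell(w)$, and the conditions of the theorem have no solution. $\square$

### 4.2. Vertices

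**Corollary 4.2.** *Suppose that $P_w\ne0$. Order the variables as $a_1>a_2>\cdots$ and put $S_i=\{a_1,\dots,a_i\}$. In the lexicographically largest monomial of $P_w$, the exponent of $a_i$ is*
$$\ell(w_{S_{i-1}})-\ell(w_{S_i}).$$
*Every vertex of the Newton polytope arises in this way.*

*Proof.* This is Edmonds' greedy description [Sch, Chapter 44] of the vertices of the base polytope of the submodular function $r_w$. $\square$

For $k\geq n$ and the order $z_{n-1}>\dots>z_1>x_1>\dots>x_k$, with the $y_j$ last, this monomial is the weight of the bottom pipe dream of [ST].

### 4.3. Examples

**Example 4.3.** Let $w=s_1s_{\hat1}$ in type $D_2$. Each of the sets $\{z_1\}$, $\{y_1\}$, $\{z_1,y_1\}$ gives $w_S=s_{\hat1}$. Every set containing some $x_j$ gives the identity. So the monomials of $P_w$ are all the quadratic monomials of degree at most one in $z_1,y_1$ together. Indeed,
$$P_w=(z_1+y_1)(x_1+\dots+x_k)+(x_1+\dots+x_k)^2.$$

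**Example 4.4.** Let $w=s_0s_1s_0s_1$ in type $B_2$, and let $k\ge2$. Then $wZ_1=s_0s_1s_0$ and $w\Gamma=wZ_1\Gamma=s_0$. Thus
$$r_w(\{z_1\})=1,\qquad r_w(\{x_1\})=r_w(\{z_1,x_1\})=3.$$
The monomials $z_1x_1^2x_2$ and $x_1^3x_2$ occur in $P_w$, but $z_1x_1^3$ does not.

## 5. Pipe dreams of prescribed weight

**Proposition 5.1.** *Let $v$ be the product of any prefix of $\mathbf q$, let $w\in W_n$, and let $\alpha\in\mathbb Z_{\ge0}^V$ satisfy $\alpha(V)=\ell(w)$. One can decide in time polynomial in $n$ and $k$ whether $\alpha$ is an exponent of $P_{w,v}$.*

*Proof.* First test whether $w\le v$. If not, the answer is negative. Otherwise let $r(S)$ be the maximal degree of $P_{w,v}$ in the variables of $S$.

We compute $r(S)$ by Proposition 3.3. Start from $u=v'$. As long as some reflection $\tau\in W_M$ satisfies $u\tau<u$ and $w\le u\tau v_0$, replace $u$ by $u\tau$. Every element of $[u_0,v']$ other than $u_0$ covers another element of this interval, so the process stops at $u_0$. There are $O(N^2)$ steps, each with $O(N^2)$ Bruhat comparisons. We obtain $r(S)=\ell(w)-\ell(u_0)$.

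By Theorem 2.3, the function $S\mapsto r(S)-\alpha(S)$ is submodular, and $\alpha$ is an exponent exactly when its minimum is nonnegative. A submodular function given by an evaluation algorithm can be minimized in deterministic polynomial time [Sch, Chapter 45]. $\square$

*Proof of Theorem 1.2.* Use Proposition 5.1 to test whether $\alpha$ is an exponent of $P_w$. If it is not, there is no pipe dream.

If it is, we process the letters of $\mathbf q$ from last to first. We maintain a prefix with product $v$, an element $w\in W_n$, and an exponent $\alpha$ of $P_{w,v}$. Let $s$ be the last letter of the prefix.

- If $\alpha$ is an exponent of $P_{w,vs}$, discard this letter.
- Otherwise every pipe dream of shape $w$ and weight $\alpha$ in the prefix uses this letter. Record it, replace $w$ by $ws$, and lower by one the coordinate of $\alpha$ given by its color.

In both cases we replace $v$ by $vs$, and the maintained property still holds. When the prefix is empty, we have $w=\mathrm{id}$ and $\alpha=0$. The recorded letters therefore form the required pipe dream. The procedure applies Proposition 5.1 a total of $O(N^2)$ times. $\square$

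## 6. Stanley functions and structure constants

### 6.1. Stanley symmetric functions

Setting $\mathbf z=\mathbf t=0$ in $\mathfrak F_w$ gives the Stanley symmetric function of the corresponding type [BH]. Put
$$\lambda_d(w)=\ell(w\Gamma^{d-1})-\ell(w\Gamma^d),\qquad d\ge1.$$

**Corollary 6.1.** *The sequence $\lambda(w)$ is a partition of $\ell(w)$. A monomial symmetric function $m_\mu$ occurs in the Stanley function of $w$ if and only if $\mu\le\lambda(w)$ in the dominance order.*

*Proof.* The operator $\Gamma$ contains every $\pi_i$, so it shortens every element other than the identity. Hence the $\lambda_d(w)$ sum to $\ell(w)$. For $k\ge\ell(w)$ we have $P_w\neq0$, since each letter of a reduced word can be placed in its own block of color $x_j$.

Submodularity of $r_w$ on subsets of $\{x_1,\dots,x_k\}$ shows that the $\lambda_d(w)$ weakly decrease. As $r_w$ is monotone, only these subsets matter in Theorem 1.1 for a monomial in $\mathbf x$. They give the inequalities of the dominance order. $\square$

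### 6.2. Vanishing of structure constants

Let $c_{uv}^w$ be the Schubert structure constants of type $B$, $C$ or $D$. The next statement carries the approach of [SY] over to these types. Take $k\ge n$, and let $V_0\subset V$ consist of the variables $z_i$ and $x_j$.

**Corollary 6.2.** *Let $u,v,w\in W_n$. If $c_{uv}^w\ne0$, then*
$$\ell(w_S)\ge\ell(u_S)+\ell(v_S)\qquad\text{for all }S\subseteq V_0.$$
*In particular, $c_{uv}^w=0$ if some exponent $\alpha$ of $P_w|_{\mathbf y=0}$ satisfies $\alpha(S)>r_u(S)+r_v(S)$ for some $S\subseteq V_0$. For a given $\alpha$, the existence of such an $S$ can be decided in polynomial time.*

*Proof.* A bottom pipe dream uses at most $n$ of the $\Gamma$-blocks [ST, Section 5]. So the three polynomials $P_u,P_v,P_w$ remain nonzero at $\mathbf y=0$. Apply Corollary 4.2 with $S$ first and the $y_j$ last. It shows that their maximal degrees in $S$ at $\mathbf y=0$ are still $r_u(S)$, $r_v(S)$ and $r_w(S)$.

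The Billey–Haiman polynomials multiply with the nonnegative constants $c_{uv}^w$ and have nonnegative coefficients. If $c_{uv}^w\neq0$, every monomial of $P_w|_{\mathbf y=0}$ therefore occurs in $P_uP_v|_{\mathbf y=0}$. Hence $r_w(S)\le r_u(S)+r_v(S)$. Together with $\ell(w)=\ell(u)+\ell(v)$, this is the stated inequality.

For the last claim, minimize the submodular function $r_u(S)+r_v(S)-\alpha(S)$. $\square$

## Appendix A. More examples

The table lists $r_w(S)$ for the nonidentity elements of the group of type $B_2$ or $C_2$. Here $Z_1=Y_1=\pi_1$ and $\Gamma=\pi_1\pi_0\pi_1$. If $S$ contains two of the variables $x_j$, then $r_w(S)=\ell(w)$.

| $w$ | $\{z_1\}$ | $\{y_1\}$ | $\{z_1,y_1\}$ | $S$ with exactly one $x_j$ |
|---|---|---|---|---|
| $s_0$ | 0 | 0 | 0 | 1 |
| $s_1$ | 1 | 1 | 1 | 1 |
| $s_1s_0$ | 0 | 1 | 1 | 2 |
| $s_0s_1$ | 1 | 0 | 1 | 2 |
| $s_0s_1s_0$ | 0 | 0 | 0 | 2 |
| $s_1s_0s_1$ | 1 | 1 | 2 | 3 |
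| $s_0s_1s_0s_1$ | 1 | 1 | 1 | 3 |
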